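\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered,algo2e]{algorithm2e}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathrm{E}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\DP}{\textnormal{\textsc{DistProb}}}

\title{A One-Step Induction for Online Facility Location\\ in the Random-Order Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit Meyerson's algorithm for online facility location with uniform facility costs. Kaplan, Naori and Raz [SODA'23] proved that its competitive ratio in the random-order model is exactly $4$. They also proved that scaling its opening probabilities by $q$ gives ratio exactly $(1+q)\max\{2,1/q\}$, which is $3$ for $q=1/2$. Their proof, like the later one by Huang and Jiang, marks some openings using auxiliary randomness, waits for the first marked opening, and treats the demands before and after it separately.

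We prove the same theorem without marking, waiting or splitting. The upper bound follows from a single lemma: a signed sum of distances from an optimal center has expectation at most $1$, whatever facilities are open at the start. The lemma is proved by an induction that examines only the first arrival.
\end{abstract}

\section{Introduction}\label{sec:intro}

In online facility location, demand points of a metric space are revealed one at a time. Each must be connected to an open facility before the next is revealed, at a cost equal to the distance between them. New facilities may be opened anywhere, at unit cost, and no decision can be undone. The objective is the sum of the opening and connection costs.

Meyerson~\cite{Meyerson} introduced the problem together with a randomized algorithm, now called $\DP$. When a demand lies at distance $x$ from the open facilities, $\DP$ opens a facility on it with probability $\min\{x,1\}$. Meyerson showed that this rule is $8$-competitive when the demands arrive in uniformly random order, and his argument has become a standard example of random-order analysis~\cite{Roughgarden,GS}.

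The exact ratio was found by Kaplan, Naori and Raz~\cite{KNR}. They considered the algorithm $q\DP$, which opens with probability $\min\{qx,1\}$, and showed that its ratio is $(1+q)\max\{2,1/q\}$. Thus Meyerson's algorithm has ratio $4$, and halving the multiplier lowers the ratio to $3$. In this paper we give a simpler proof of their theorem.

\subsection{Our Contribution}

We prove the upper bound $(1+q)\max\{2,1/q\}$ for every $q>0$, with no additive term. For completeness we also prove the matching lower bound. No result from the literature is used.

The existing proofs of the upper bound follow a common plan. Within a cluster of the optimal solution, they look for one facility through which all later demands can be routed. The first facility opened in the cluster is a poor choice, since demands far from the optimal center may be more likely to open. So the proofs take the following steps.
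\begin{enumerate}
\item Use an auxiliary coin, or a coupling, to declare some openings \emph{balanced}, and let $T$ be the time of the first balanced opening.
\item Show that the facility opened at time $T$ is biased towards the center.
\item Bound the cost after $T$ by routing through this facility.
\item Bound the cost up to $T$ by a waiting-time argument, with a correction for the openings that are not balanced.
\end{enumerate}
In~\cite{KNR}, balance is defined through minima over the demands yet to arrive, and the last step is a backward induction that is carried out once for $q=1$ and again for general $q$. The simplest earlier proof that we know of is the constant-$q$ case of an analysis by Huang and Jiang~\cite{HJ}. It follows the same plan with a simpler definition of balance, based on the \emph{center excess} of a demand. This is the positive part of the difference between two distances from the optimal center: to the open facilities, and to the demand.

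Our observation is that this difference should be summed over the whole cluster \emph{with its sign}, after capping the first distance at $1$. The signed sum has expectation at most $1$ from every initial set of facilities (Lemma~\ref{lem:main}). This statement is strong enough to serve as its own induction hypothesis, and the induction step concerns a single arrival. There is no auxiliary randomness, no stopping time to condition on, no division of the cluster into two parts, and no waiting-time bound. General $q$ follows by rescaling the metric.

Several ingredients come from earlier work. The cluster-by-cluster accounting, and the comparison of the cost of a round with its opening probability, are Meyerson's. The idea of discounting openings far from the center is from~\cite{KNR}. The weight $a_u$ in our induction step is the center excess of~\cite{HJ}, in the capped form used in~\cite{GLR}. The last line of the induction is Chebyshev's sum inequality~\cite{HLP}, which we prove in place; it is what remains of step~2. The lower-bound instances are those of~\cite{KNR}, written as one family. Our contribution is the signed lemma and its inductive proof.

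\subsection{Additional Related Work}

For adversarial order, Fotakis~\cite{Fotakis} showed that the best ratio on $n$ demands is $\Theta(\log n/\log\log n)$. For random order, Kaplan et al.~\cite{KNR} also proved that no online algorithm has ratio below $2$, and they studied partly adversarial orders. These are separate results, which we do not revisit. Lang~\cite{Lang} analyzed $\DP$ under another intermediate model of arrival.

Huang and Jiang~\cite{HJ} went below $3$ by letting the decision depend on the arrival time, with $n$ known in advance. They obtained a deterministic algorithm with ratio below $2.42$, and a version of $q\DP$ with time-varying $q$ and ratio below $2.59$. The analysis discussed above was designed for the latter algorithm, and so covers more than ours does. Peng and Tang~\cite{PT} used arrival times to obtain ratio $4.2674$ for non-uniform facility costs.

Grandoni, Leonardi and Russo~\cite{GLR} studied batches of demands that arrive in random order. They call balanced openings \emph{certified}, and charge the later certifications in a batch to the connection cost by means of the first one. Their bounds are tight up to constant factors.

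\subsection{Organization of the paper}

Section~\ref{sec:def} fixes the model and notation. Section~\ref{sec:four} contains the induction and the bound of $4$. Section~\ref{sec:scale} treats general $q$ and shows that the bounds are exact. Section~\ref{sec:discussion} closes with some remarks.

\section{Problem Definition}\label{sec:def}

An instance consists of a metric space $(M,d)$ and a multiset $U$ of $n$ demands in $M$. Demands at the same location are regarded as distinct elements. For a finite set $F\subseteq M$, let $d(F,x)=\min_{y\in F}d(y,x)$, with $d(\emptyset,x)=\infty$. The solution that opens $F$ costs $|F|+\sum_{u\in U}d(F,u)$, and $\OPT$ is the least cost of a solution.\footnote{Any other positive uniform facility cost reduces to $1$ by scaling. Our upper bounds hold against every fixed solution, so it does not matter whether the optimum is attained.}

The demands arrive in a uniformly random order $v_1,\dots,v_n$. We write $F_\ell$ for the set of facilities open after round $\ell$, so $F_0=\emptyset$ unless stated otherwise. In round $\ell$ the algorithm pays $|F_\ell\setminus F_{\ell-1}|+d(F_\ell,v_\ell)$. Its total payment is $\ALG$, and its payment in the rounds with $v_\ell\in C$ is $\ALG(C)$. The \emph{competitive ratio} is the supremum of $\E[\ALG]/\OPT$ over nonempty instances, where the expectation is over the order and the algorithm's coins.

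An optimal solution partitions $U$ into \emph{clusters}, one for each of its facilities. For a cluster $C$ whose facility, or \emph{center}, is $c$, we write $d^*_u=d(c,u)$ and $\OPT(C)=1+\sum_{u\in C}d^*_u$. These quantities sum to $\OPT$, so it suffices to compare $\E[\ALG(C)]$ with $\OPT(C)$ for each cluster.

\section{\texorpdfstring{$\DP$}{DistProb} is \texorpdfstring{$4$}{4}-Competitive}\label{sec:four}

Let $p(F,x)=\min\{d(F,x),1\}$. Algorithm~\ref{alg:dp} states Meyerson's rule in this notation.

\begin{algorithm2e}[ht]
\caption{$\DP$}\label{alg:dp}
\For{$\ell=1,\dots,n$}{
  With probability $p(F_{\ell-1},v_\ell)$ set $F_\ell\leftarrow F_{\ell-1}\cup\{v_\ell\}$, and otherwise set $F_\ell\leftarrow F_{\ell-1}$\;\label{line:open}
  Connect $v_\ell$ to a closest point of $F_\ell$\;
}
\end{algorithm2e}

By the triangle inequality, for all $F$, $x$ and $y$,
\begin{equation}\label{eq:lip}
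  p(F,x)\le p(F,y)+d(x,y).
\end{equation}
We may therefore follow the value of $p$ at the center, in place of its values at the demands. The lemma below says that its expected total, over the rounds of a cluster, is at most $\OPT(C)$. The idea is that a demand which adds $a>0$ to the sum $X$ in the lemma also opens a facility with probability at least $a$. Once that facility is open, the rest of the sum has an upper bound that averages to zero over the cluster.

\begin{lemma}\label{lem:main}
Let $c\in M$ and $C\subseteq U$ be arbitrary, and let $d^*_u=d(c,u)$. Run $\DP$ on a uniformly random order of $U$, starting from any finite set $F_0$ of open facilities. Then
\[
  X=\sum_{\ell\,:\,v_\ell\in C}\bigl(p(F_{\ell-1},c)-d^*_{v_\ell}\bigr)
  \qquad\text{satisfies}\qquad \E[X]\le 1 .
\]
\end{lemma}

\begin{proof}
We use induction on $|U|$, for all $C$ and $F_0$ at once. If $C$ is empty, and in particular if $U$ is, then $X=0$. Otherwise, let $X'$ be the part of the sum with $\ell\ge2$. Given $v_1$ and $F_1$, the remaining rounds are a run of $\DP$ from $F_1$ on a uniformly random order of $U\setminus\{v_1\}$. The induction hypothesis, applied to $C\setminus\{v_1\}$, gives
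\begin{equation}\label{eq:ih}
  \E[X'\mid v_1,F_1]\le 1 .
\end{equation}
If $v_1\notin C$ then $X=X'$, so it remains to show that $\E[X\mid v_1\in C]\le1$.

Suppose that $v_1=u\in C$, and put
\[
  a_u=\max\{p(F_0,c)-d^*_u,\,0\},\qquad \Delta_u=\sum_{w\in C}(d^*_u-d^*_w).
\]
The first term of $X$ is at most $a_u$. A facility opens at $u$ with probability $p_u=p(F_0,u)$, and $p_u\ge a_u$ by~\eqref{eq:lip}. If it opens, then $p(F_{\ell-1},c)\le d^*_u$ for all $\ell\ge2$, and hence $X'\le\Delta_u$. Together with~\eqref{eq:ih}, this yields
\begin{align*}
  \E[X\mid v_1=u]
  &\le a_u+p_u\min\{\Delta_u,1\}+(1-p_u)\\
  &\le a_u+a_u\Delta_u+(p_u-a_u)+(1-p_u)\;=\;1+a_u\Delta_u .
\end{align*}
Given $v_1\in C$, the demand $v_1$ is uniform in $C$. The claim follows, since
\[
  \sum_{u\in C}a_u\Delta_u=\sum_{\{u,w\}\subseteq C}(a_u-a_w)(d^*_u-d^*_w)\le0 ,
\]
where the inequality holds because $a_u$ is a non-increasing function of $d^*_u$.
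\end{proof}

By~\eqref{eq:lip}, $p(F_{\ell-1},v_\ell)$ exceeds the corresponding term of $X$ by at most $2d^*_{v_\ell}$. Summing over $C$ gives the following.

\begin{corollary}\label{cor:open}
For all $c\in M$ and $C\subseteq U$, we have
$\E\bigl[\sum_{\ell:v_\ell\in C}p(F_{\ell-1},v_\ell)\bigr]\le1+2\sum_{u\in C}d^*_u$.
\end{corollary}

\begin{theorem}\label{thm:four}
In the random-order model, $\DP$ satisfies $\E[\ALG]\le4\cdot\OPT$.
\end{theorem}

\begin{proof}
A round with opening probability $p$ has expected cost $p+(1-p)p\le2p$. By Corollary~\ref{cor:open}, every cluster $C$ satisfies $\E[\ALG(C)]\le2+4\sum_{u\in C}d^*_u\le4\cdot\OPT(C)$.
\end{proof}

\section{Scaling \texorpdfstring{$\DP$}{DistProb}}\label{sec:scale}

A \emph{rule} is a function $g:[0,\infty]\to[0,1]$ with $g(\infty)=1$. It defines an algorithm by replacing the probability in line~\ref{line:open} of Algorithm~\ref{alg:dp} with $g(d(F_{\ell-1},v_\ell))$. For $q>0$, the algorithm $q\DP$ uses the rule $g(x)=\min\{qx,1\}$.

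\begin{theorem}\label{thm:q}
For every $q>0$, the algorithm $q\DP$ satisfies $\E[\ALG]\le(1+q)\max\{2,1/q\}\cdot\OPT$ in the random-order model.
\end{theorem}

\begin{proof}
A round with opening probability $p$ has expected cost $p+(1-p)p/q\le(1+1/q)p$. Moreover, $q\DP$ opens facilities exactly as $\DP$ does in the metric $qd$. Corollary~\ref{cor:open} holds for any $c$ and $C$, so we may apply it in that metric to a cluster $C$ of the original instance. We obtain
\[
  \E[\ALG(C)]\le\Bigl(1+\frac1q\Bigr)\Bigl(1+2q\sum_{u\in C}d^*_u\Bigr)
  =(1+q)\Bigl(\frac1q+2\sum_{u\in C}d^*_u\Bigr),
\]
which is at most $(1+q)\max\{2,1/q\}\cdot\OPT(C)$.
\end{proof}

We now turn to the lower bound, using the instances of~\cite{KNR}. It applies to every rule.

\begin{theorem}\label{thm:lower}
Let $g$ be a rule, let $\delta\in(0,1)$, and put $s=g(\delta)/\delta$. The algorithm defined by $g$ has competitive ratio at least $(1-\delta)(1+s)\max\{2,1/s\}$, where $1/0=\infty$.
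\end{theorem}

\begin{proof}
Take a star with $k$ leaves and edges of length $\delta/2$, and place $m$ demands on each leaf. Opening either the hub or all the leaves shows that $\OPT\le\min\{1+km\delta/2,\;k\}$.

Fix the arrival order. The first demand opens a facility on its leaf, and the hub is never opened. Consider any other leaf. As long as it has no facility, each of its demands is at distance exactly $\delta$ from the open facilities, and has expected cost
\[
  \gamma=s\delta+(1-s\delta)\delta\ge(1-\delta)(1+s)\delta .
\]
The leaf has no facility after its first $i$ demands with probability $(1-s\delta)^i$. Hence
\[
  \E[\ALG]\ge(k-1)\,\gamma\sum_{i=0}^{m-1}(1-s\delta)^i .
\]
Let $k\to\infty$. The choice $m=1$ shows that the ratio is at least $2\gamma/\delta$, and the choice $m=k$ shows that it is at least $\gamma/(s\delta)$.
\end{proof}

For $q\DP$ we have $s=q$ for all small $\delta$. For any rule, $(1+s)\max\{2,1/s\}\ge3$, with equality only at $s=1/2$. Letting $\delta\to0$ and using Theorem~\ref{thm:q}, we arrive at the theorem of Kaplan, Naori and Raz.

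\begin{corollary}\label{cor:exact}
For every $q>0$, the random-order competitive ratio of $q\DP$ is exactly $(1+q)\max\{2,1/q\}$. In particular, it is $4$ for Meyerson's algorithm and $3$ for $q=1/2$. No rule has a ratio below $3$.
\end{corollary}

The same ratio holds for the variant, mentioned in~\cite{KNR}, that has $q\le1$ and always opens when $x>1$. Indeed, the proof of Lemma~\ref{lem:main} uses the opening probability $p_u$ only through $a_u\le p_u\le1$. So the lemma and Corollary~\ref{cor:open}, applied in the metric $qd$, hold for every rule with $g(x)\ge\min\{qx,1\}$. A round with $x>1$ costs $1\le(1+1/q)\min\{qx,1\}$, so the proof of Theorem~\ref{thm:q} goes through. The lower bound involves only small distances and is unaffected.

\section{Discussion}\label{sec:discussion}

The negative terms in Lemma~\ref{lem:main} cannot be dropped. Take $F_0=\emptyset$, and let $C=U$ consist of two demands at $c$ and one at distance $1/2$ from $c$. If the far demand comes first, the expected value of $X$ is $5/4$, and no term is negative. Otherwise $X=1/2$, and its positive terms sum to $1$. Thus $\E[X]=3/4$, whereas the positive parts, which are the center excesses, have expected sum $13/12$. Keeping the sign lets the far demands pay for the cases in which one of them opens early. This is why a constant suffices as the induction hypothesis.

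We have treated only rules that do not change over time. It would be interesting to know whether a similar induction, with a bound that depends on the round, can shorten the analysis of time-varying $q$ in~\cite{HJ}. We also do not know whether a signed sum of this kind leads to a tight analysis of Meyerson's algorithm for non-uniform facility costs.

\end{document}
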